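# Spectral asymmetry for elliptic boundary problems of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold there are three general theorems on spectral asymmetry: regularity of the eta function at zero, the index theorem for self-adjoint families, and the index theorem for flat bundles. We prove all three for parameter-elliptic boundary problems of any order, differential or pseudodifferential. The first answers a question of Gaarde and Grubb: the noncommutative residue of every sectorial projection vanishes. The second was known for problems of order one.

## 1. Results

Let $M$ be a compact Riemannian manifold of dimension $n\ge2$, with boundary $Y$ and interior $M^\circ$. Let $E$ be a Hermitian bundle. Fix a collar with coordinates $(y,t)$ and dual variables $(\xi',\xi_n)$.

A *boundary problem of order* $m\ge1$ is a system $\{A_++G,B\}$ in Boutet de Monvel's calculus, as in [GG, §2]. Here $A$ is pseudodifferential with the transmission property, $G$ is a singular Green operator, and $B=(B_0,\dots,B_{m-1})$ consists of trace operators $B_j$ of order $j$. The realization $D$ acts as $A_++G$ on $\{u\in H^m:Bu=0\}$. We write $a(x,\xi)$ and $b$ for the principal symbols of $A$ and $B$. We write $d(y,\xi')$ for the model operator on $L^2(\mathbb R_+,E_y)$, including its boundary condition.

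A ray $\alpha\mathbb R_+$, $|\alpha|=1$, is an *Agmon ray* if $\{A_++G-\lambda,B\}$ is parameter-elliptic [G1, Def. 3.3.1] in a sector around it. For differential problems this is the usual condition of Agmon and Seeley. The function $\zeta_\alpha(s)=\operatorname{Tr}D^{-s}$, defined with a cut along or near the ray, is regular at $0$.

We call $D$ *self-adjoint elliptic* if $D=D^*$ and $\pm i\mathbb R_+$ are Agmon rays. This includes every self-adjoint realization of an elliptic differential operator with normal differential Shapiro–Lopatinskii conditions (Lemma 8).

**Theorem A.** *If $\alpha\mathbb R_+$ and $\beta\mathbb R_+$ are Agmon rays of $D$, then $\zeta_\alpha(0)=\zeta_\beta(0)$. Equivalently, the sectorial projection between the two rays has zero noncommutative residue. If $D$ is self-adjoint elliptic, then $\eta(s)=\sum_{\lambda\ne0}\operatorname{sgn}\lambda\,|\lambda|^{-s}$ is regular at $0$.*

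For self-adjoint elliptic $D$, the Cayley transforms of $a$ and $d$ define a class $[D]\in K^1(T^*M^\circ)$; see §3. Throughout, $K$-theory has compact supports.

For a differential problem, let $\mathcal N_\pm(y,\xi')$ be the space of decaying solutions of $a(y,\xi',D_t)v=\pm iv$. Let $J_\pm=b|_{\mathcal N_\pm}$ be the *Jost matrices*. Their quotient
$$V=J_-^{-1}J_+:\mathcal N_+\to\mathcal N_-$$
is the von Neumann unitary of $d$ (Lemma 3).

**Theorem B.** *Let $Z\to X$ be a smooth fibre bundle with fibre $M$ over a compact manifold. Let $D=(D_x)$ be a smooth family of self-adjoint elliptic problems of any order $m$.*

*(i) In $K^1(X)$,*
$$\operatorname{ind}D=\operatorname{t\text{-}ind}[D],$$
*where $\operatorname{t\text{-}ind}:K^1(T^*(Z^\circ/X))\to K^1(X)$ is the Atiyah–Singer topological index. For $X=S^1$ this computes the spectral flow.*

*(ii) If $D,D'$ are two such differential families with the same $A$, then*
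$$\operatorname{ind}D-\operatorname{ind}D'=\operatorname{t\text{-}ind}\,[\mathcal N_+,V'^{-1}V].$$
*The class on the right lies in $K^1$ of the vertical cotangent bundle of the family of boundaries.*

Let $\mathcal L$ be a flat Hermitian bundle of rank $r$. A *twist* of an operator or problem on $E$ is one on $E\otimes\mathcal L$ whose homogeneous symbol terms, in flat local frames, are the original ones tensored with $1_r$. Differential problems have a canonical twist. Put $\bar\eta(D)=\frac12(\eta(0)+\dim\ker D)$.

**Theorem C.** *If $D$ is self-adjoint elliptic and $D^{\mathcal L}$ is a self-adjoint twist, then*
$$\bar\eta(D^{\mathcal L})-r\,\bar\eta(D)\equiv\operatorname{Ind}_{\mathcal L}[D]\pmod{\mathbb Z}.$$

Here $\operatorname{Ind}_{\mathcal L}:K^1(T^*M^\circ)\to\mathbb R/\mathbb Z$ is the topological pairing with $[\mathcal L]\in K^{-1}(M;\mathbb R/\mathbb Z)$ from [APS, §5]. Its sign is normalized so that the formula holds on closed manifolds.

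### Earlier results and what is new

On closed manifolds, Theorems B(i) and C are due to Atiyah, Patodi and Singer [APS]. Theorem A is due to them, Gilkey [Gi] and Wodzicki [Wo].

*The residue.* Gaarde and Grubb [GG] asked whether the residue of a sectorial projection vanishes, for the class of problems considered here. Gaarde [Ga] proved this when the projection lies in Boutet de Monvel's algebra or its norm closure. This leaves out, for example, all self-adjoint differential problems of odd order: there the symbol of the projection takes complementary values at the two unit conormals.

Gilkey and Smith [GSm] treated eta invariants and their twists for a class of differential problems. An announcement of Gimperlein and Schrohe [GSc] addresses Theorem A for differential problems, and I claim no priority for the statement in that case. Theorem A answers the question for all pseudodifferential problems of [GG]. To my knowledge, Theorem C is new outside the class of [GSm].

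*The index.* Prokhorova [Pr] treated first-order problems on surfaces, and Gorokhovsky and Lesch [GL] treated spectral flows of Dirac operators. Ivanov [Iv] proved the family index theorem in every dimension, for order one. Bal [Ba] recently computed edge indices for operators of any order, on a half-plane. The new content of Theorem B is that it holds in every order and dimension, on any compact manifold. For $m=1$, Ivanov allows more general parameter spaces and a different pseudodifferential class, which I do not claim to recover.

### The idea

The Jost quotient in Lemma 3 and Theorem B(ii) is modelled on the analysis of shallow-water waves by Graf and Tarantola [GT], which builds on [GJT]. They label a boundary condition by a von Neumann unitary at each tangential momentum $k$, and use a quotient of Jost functions as a clutching function. They find the anomalous contribution of the boundary condition at infinite momentum, where the energy scales like $k^2$.

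We work in the corresponding regime $|\lambda|\sim|\xi|^m$. We study the invertible family
$$U(\mu)=(D-\alpha\mu^m)(D-\beta\mu^m)^{-1},\qquad\mu\to\infty.\tag{1}$$
Unlike the sectorial projection, this family always lies in a standard calculus. In the self-adjoint differential case, its boundary symbol is a partial isometry completed to a unitary by the Jost quotient $V$.

Invertibility of the boundary symbol lets us deform $U$ to a family that is the identity near $Y$. This deformation reduces all three theorems to the closed case. The $K$-theoretic step goes back to Atiyah–Bott and Boutet de Monvel, and its semiclassical form is used in [ANS].

## 2. The parameter-dependent calculus

Put $N=n+1$. For an integer $k\le0$, let $\mathcal B^k$ be the space of families $S(\mu)=P(\mu)_++G(\mu)$ of order $k$ and class $0$ in Grubb's polyhomogeneous parameter-dependent calculus. We require regularity at least $1$ for $P$ and at least $\frac12$ for $G$. Only large $\mu$ is considered. On a closed manifold we omit $G$.

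Locally, $P$ has a symbol $p\sim\sum p_j$, with $p_j$ homogeneous of degree $k-j$ in $(\xi,\mu)$ for $|\xi|\ge1$. Likewise $G$ has a symbol-kernel $g(y,t,s,\xi',\mu)\sim\sum g_j$ with quasi-homogeneous terms. Put $\kappa=\langle\xi,\mu\rangle$, $\rho=\langle\xi\rangle/\kappa$ and $e=|\gamma|+J$. The defining estimates include
$$\Big|\partial_\xi^\gamma\Big(p-\sum_{j<J}p_j\Big)\Big|\lesssim(\rho^{\frac12-e}+1)\kappa^{k-e},\tag{2}$$
$$\Big\|t^l\partial_t^{l'}\partial_{\xi'}^\gamma\Big(g-\sum_{j<J}g_j\Big)\Big\|_{L^2_{t,s}}\lesssim(\rho^{\frac12-e-(l-l')_+}+1)\kappa^{k-e-l+l'}.\tag{3}$$
In (3), $\kappa$ and $\rho$ are formed with $\xi'$; compare [GG, (2.33)]. Principal symbols always mean the strictly homogeneous ones.

We quote the following from [G1, Ch. 2 and §§3.1–3.3].

**(F1)** $\mathcal B^k\mathcal B^{k'}\subset\mathcal B^{k+k'}$ and $\mu\mathcal B^{k-1}\subset\mathcal B^k$. An element of $\mathcal B^k$ is a continuous family of bounded operators $L^2\to H^{-k}$. The interior and boundary principal symbols are multiplicative. For $\mu>0$ they extend norm-continuously to $\xi=0$ and $\xi'=0$.

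**(F2)** Suppose both principal symbols of $S\in\mathcal B^0$ are invertible, for all $(\xi,\mu)\neq0$ and $(\xi',\mu)\ne0$ respectively. Then $S(\mu)$ is invertible for large $\mu$, and $S^{-1}\in\mathcal B^0$.

**(F3)** On an Agmon ray, $(D-\alpha\mu^m)^{-1}\in\mathcal B^{-m}$. Its principal symbols are $(a-\alpha\mu^m)^{-1}$ and $(d-\alpha\mu^m)^{-1}$.

**(F4)** The homogeneous symbol terms of products, inverses and resolvents are determined locally by those of the data. The constructions allow auxiliary parameters. If the data depend smoothly on a point of a compact manifold, so do the results, with uniform estimates and a uniform lower bound for $\mu$.

We also use [GG, (1.1), (1.5), (1.6)]. On an Agmon ray, for some $\varepsilon>0$,
$$(-\lambda)^N\operatorname{Tr}(D-\lambda)^{-N}=\sum_{j<n}c_j|\lambda|^{(n-j)/m}+C_\alpha(D)+O(|\lambda|^{-\varepsilon}),\tag{4}$$
where $C_\alpha(D)=\zeta_\alpha(0)+\nu_0$ and $\nu_0$ is the algebraic multiplicity of the eigenvalue $0$.

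The next lemma is of a type due to Grubb [G2, §3]. We include the proof because the absence of logarithms is essential.

**Lemma 1.** *If $T\in\mu^N\mathcal B^{-N}$, then*
$$\operatorname{Tr}T(\mu)=\sum_{j=0}^nc_j(T)\mu^{n-j}+O(\mu^{-1/4}),$$
*uniformly in compact smooth families. For a twist, $c_j(T^{\mathcal L})=r\,c_j(T)$.*

*Proof.* Write $T=\mu^NS$. Then $S$ is trace class. In charts, $\operatorname{Tr}S$ is a sum of base integrals of $(2\pi)^{-l}\int_{\mathbb R^l}q\,d\xi$. Either $l=n$ and $q=\operatorname{tr}p$, or $l=n-1$ and $q=\int_0^\infty\operatorname{tr}g(t,t)\,dt$.

For a kernel $f$ put $f_\Delta(t)=f(t,t)$. We have $\|f_\Delta\|^2\le2\|f\|\|\partial_tf\|$, and Carlson's inequality gives $\|f_\Delta\|_{L^1}^2\le\pi\|f_\Delta\|\|tf_\Delta\|$. Hence
$$\|f_\Delta\|_{L^1}^4\lesssim\|f\|\,\|\partial_tf\|\,\|tf\|\,\|\partial_t(tf)\|.$$
By (3), integration over the diagonal therefore costs at most a factor $\rho^{-1/4}$. In both cases we obtain, for $e=|\gamma|+J\ge1$,
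$$\Big|\partial_\xi^\gamma\Big(q-\sum_{j<J}q_j\Big)\Big|\lesssim\langle\xi\rangle^{\frac14-e}\mu^{-N-\frac14}.$$

With $J=l+1$, the remainder has integral $O(\mu^{-N-1/4})$. Let $q_j^h$ be the strictly homogeneous extension of $q_j$. For $1\le j\le l$, both $q_j$ and $q_j^h$ are $O(|\xi|^{1/4-j}\mu^{-N-1/4})$ on $|\xi|\le1$, and this bound is integrable. The functions $q_0$ and $q_0^h$ agree on $|\xi|=1$ and have gradients $O(|\xi|^{-3/4}\mu^{-N-1/4})$ inside. So they differ by $O(\mu^{-N-1/4})$. Therefore
$$\int q\,d\xi=\sum_{j\le l}\mu^{l-j-N}\int q_j^h(\xi,1)\,d\xi+O(\mu^{-N-1/4}).$$
The coefficients depend only on fibre traces of homogeneous terms, which gives the last claim. ∎

## 3. The symbol class

Let $\mathcal W$ be the $C^*$-algebra on $L^2(\mathbb R_+)$ generated by the Wiener–Hopf operators $f(D_t)_+$ with $f\in C_0(\mathbb R)$. It contains the compact operators $\mathcal K$, and $\mathcal W/\mathcal K=C_0(\mathbb R)$. It is isomorphic to the ideal of the Toeplitz algebra whose symbols vanish at one point. Hence $K_*(\mathcal W\otimes\mathcal A)=0$ for every $C^*$-algebra $\mathcal A$ [Cu].

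Let $\Sigma$ be the $C^*$-algebra of pairs
$$f\in C_0(T^*M,\operatorname{End}E),\qquad f_\partial\in C_0(T^*Y,\mathcal W\otimes\operatorname{End}E)$$
such that $f_\partial(y,\xi')-f(y,\xi',D_t)_+$ is always compact. The map $(f,f_\partial)\mapsto f_\partial$ gives an exact sequence
$$0\to C_0(T^*M^\circ,\operatorname{End}E)\to\Sigma\to\mathcal W\otimes C_0(T^*Y,\operatorname{End}E)\to0.$$
The six-term sequence and Morita equivalence give
$$K^1(T^*M^\circ)\xrightarrow{\ \cong\ }K_1(\Sigma).\tag{5}$$

Put $\mathcal J=\mu\mathcal B^{-1}$, an ideal in $\mathcal B^0$. Evaluating both principal symbols at $\mu=1$ defines a homomorphism $\sigma:\mathcal J\to\Sigma$. The symbols are continuous by (F1), and vanish at infinity by homogeneity.

Call $U\in1+\mathcal J$ *elliptic* if $\sigma(U)$ is invertible in the unitization of $\Sigma$. Its class under (5) is denoted $[U]$. At $\mu=0$ both principal symbols of $U$ equal $1$. So (F2) applies, and $U^{-1}\in1+\mathcal J$.

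By (F3), the family (1) lies in $1+\mathcal J$ and is elliptic. For self-adjoint elliptic $D$, let $U_D$ be this family with $\alpha=i$, $\beta=-i$. We define
$$[D]:=[U_D]=\Big[\frac{a-i}{a+i},\ \frac{d-i}{d+i}\Big]\in K^1(T^*M^\circ).$$
This class depends only on the principal symbols of the problem.

Let $\hat M$ be the double of $M$. The bundles $E$ and $\mathcal L$ extend to it by doubling. For a compactly supported smooth function $f$ on a cotangent bundle, let $\operatorname{Op}_\mu(f)$ be the operator with local symbols $f(x,\xi/\mu)$, patched by a partition of unity.

**Lemma 2.** *$\sigma(\mathcal J)$ is dense in $\Sigma$.*

*Proof.* Let $f\in C_c^\infty(T^*\hat M,\operatorname{End}E)$. The function $\mu^{-1}f(x,\xi/\mu)$ is homogeneous of degree $-1$, smooth for $(\xi,\mu)\ne0$, and zero in a conic neighbourhood of $\mu=0$. So it has infinite regularity and the transmission property. Thus $\operatorname{Op}_\mu(f)_+\in\mathcal J$. These symbols are dense modulo the ideal $C_0(T^*Y,\mathcal K\otimes\operatorname{End}E)$ of $\Sigma$.

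Next take orthonormal $\phi_1,\dots,\phi_k\in C_c^\infty(0,\infty)$ and put
$$I_\mu(f_1,\dots,f_k)=\sum_j f_j(y)\,\mu^{1/2}\phi_j(\mu t).$$
Take adjoints for the product inner product on the collar, so that $I_\mu^*I_\mu=1$ for large $\mu$. For $g\in C_c^\infty(T^*Y,\operatorname{End}E^k)$, the same homogeneity argument shows that
$$I_\mu\operatorname{Op}_\mu(g)I_\mu^*\tag{6}$$
is a singular Green family in $\mathcal J$. Its symbol is $(0,\sum g_{jl}\,\phi_j\otimes\bar\phi_l)$. Such symbols are dense in the ideal. ∎

The next lemma shows how the boundary condition enters $[D]$.

**Lemma 3.** *For a self-adjoint elliptic differential problem, $u_\partial=(d-i)(d+i)^{-1}$ is independent of the boundary condition on $\mathcal N_+^\perp$. On $\mathcal N_+$ it equals $J_-^{-1}J_+$.*

*Proof.* The operator $d$ is self-adjoint (Lemma 8), so $u_\partial$ is unitary. It sends $(a+i)f$ to $(a-i)f$ for $f\in C_c^\infty(0,\infty)$. These vectors are dense in $\mathcal N_+^\perp$ and $\mathcal N_-^\perp$ respectively. Hence $u_\partial\mathcal N_+=\mathcal N_-$. For $v\in\mathcal N_+$, the vector $v-u_\partial v=2i(d+i)^{-1}v$ satisfies the boundary condition. Thus $J_+v=J_-u_\partial v$. ∎

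## 4. Removing the boundary

Write $U\sim U'$ if, after adding identity operators on further bundles, $U$ and $U'$ are joined by a polygonal path of elliptic elements of $1+\mathcal J$.

**Proposition 4.** *Let $U,U'$ be elliptic.*

1. *If $[U]=[U']$, then $U\sim U'$. This also holds on closed manifolds.*
2. *There is an invertible $v$, with $v-1$ smooth and compactly supported in $T^*M^\circ$, such that $[v]=[U]$ and $U\sim Q:=1+\operatorname{Op}_\mu(v-1)$. The kernel of $Q-1$ is supported in a fixed compact subset of $M^\circ\times M^\circ$.*
3. *Regard $Q$ as a family on $\hat M$. Then $Q\sim U_P$ for some self-adjoint elliptic classical pseudodifferential operator $P$ of order one on $\hat M$. The class $[P]$ is the image of $[U]$ in $K^1(T^*\hat M)$.*

*Parts 1 and 2 also hold for smooth families over $X$.*

*Proof.* 1. Add identities so that both families act on the same trivial bundle. By the definition of $K_1$, after further stabilization the two symbols are joined by a path of invertible elements of $1+\Sigma$. The inverses along this path are bounded. Subdivide the path finely, and use Lemma 2 to approximate the inner vertices by symbols of elements of $1+\mathcal J$. Since $\sigma$ is linear, the resulting polygonal path from $U$ to $U'$ is elliptic.

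2. By (5) and approximation, $[U]$ is represented by such a $v$. Choose the cutoffs in $\operatorname{Op}_\mu$ with supports in $M^\circ$. Then $\sigma(Q)=(v,1)$, and part 1 applies.

3. This step follows [APS, §3]. Consider the exact sequence
$$K^0(S^*\hat M)\xrightarrow{\delta}K^1(T^*\hat M)\to K^1(\hat M).$$
The second map is restriction to any section of $T^*\hat M$. Using a large multiple of a section with isolated zeros, we see that its image comes from $K^1$ of a disjoint union of open $n$-balls. For even $n$ this group is zero. For odd $n$ there is a section without zeros. Hence $\delta$ is onto.

Since $\delta[1]=0$, every class is represented by $\exp(2\pi i\chi(|\xi|)\Pi)$, where $\chi=\frac2\pi\arctan$ and $\Pi$ is a smooth matrix of orthogonal projections on $S^*\hat M$. For $p=|\xi|(2\Pi-1)$,
$$\frac{p-i}{p+i}=e^{2i\operatorname{arccot}|\xi|}\exp\big(2\pi i\chi(|\xi|)\Pi\big).$$
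The first factor is the exponential of a function vanishing at infinity, so it is null-homotopic. Take $P=P^*$ with principal symbol $p$, and apply part 1 on $\hat M$.

For families, choose a fibrewise collar and replace the cotangent bundles by the vertical ones. The proofs of (5), Lemma 2 and parts 1 and 2 are unchanged. ∎

## 5. Determinants and the proof of Theorem A

An element $W\in\mathcal J$ maps $L^2$ to $H^1$, so it lies in the Schatten class $\mathcal S_N$. We use the regularized determinant [Si, Ch. 9]
$$\det\nolimits_N(1-W)=\det\Big((1-W)\exp\sum_{k=1}^{N-1}W^k/k\Big).$$
It is nonzero exactly when $1-W$ is invertible. Along differentiable paths of invertible operators,
$$\partial\log\det\nolimits_N(1-W)=-\operatorname{Tr}\big((1-W)^{-1}W^{N-1}\partial W\big).\tag{7}$$
For elliptic $U$, let $L_U(\mu)$ be a continuous branch of $\log\det_NU(\mu)$ for large $\mu$.

**Lemma 5.** *If $U\sim U'$, then $L_{U'}-L_U$ is a polynomial in $\mu$ plus $o(1)$. For any twists in $1+\mathcal J$,*
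$$(L_{U'^{\mathcal L}}-rL_{U'})-(L_{U^{\mathcal L}}-rL_U)$$
*converges to an element of $2\pi i\mathbb Z$.*

*Proof.* Adding an identity does not change the determinant. On a segment $U_s=1-W_s$ of the path, (F2) and (F4) show that $U_s(\mu)$ is invertible for all $s$ once $\mu$ is large. Moreover,
$$T_s=U_s^{-1}W_s^{N-1}\partial_sW_s$$
is a smooth family in $\mu^N\mathcal B^{-N}$. By (7) and continuity in $\mu$, the difference $L_{U_1}-L_{U_0}$ equals $-\int_0^1\operatorname{Tr}T_s\,ds$ plus a constant in $2\pi i\mathbb Z$. Lemma 1 gives the first claim.

Every $W\in\mathcal J$ has a twist $\sum_j\psi_j(W\otimes1_r)\varphi_j$. Here $\varphi_j$ is a partition of unity subordinate to flat trivializations, and $\psi_j$ is a cutoff equal to $1$ near $\operatorname{supp}\varphi_j$. Twist the inner vertices of the path in this way, keep the given twists at the ends, and interpolate linearly. The new path is elliptic. By (F4), its integrand is a twist of $T_s$, so its polynomial is $r$ times the previous one. ∎

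Put $\tau=\mu^m$. Let $\mathcal P$ be the span of the functions $\tau^\delta(\log\tau)^l$ with $\delta>0$ and $l\in\mathbb N_0$. In an expansion $\mathcal P+c'\log\tau+c+o(1)$, the element of $\mathcal P$ and the constants $c',c$ are uniquely determined.

**Lemma 6.** *For the family (1) with $\alpha\ne\beta$, on $M$ or on a closed manifold, there is a constant $c$ such that*
$$L_U\in\mathcal P+\big(C_\alpha(D)-C_\beta(D)\big)\log\tau+c+O(\tau^{-\varepsilon}).$$

*Proof.* Put $R(\lambda)=(D-\lambda)^{-1}$. Then $U=1-(\alpha-\beta)\tau R(\beta\tau)$. Formula (7) gives
$$\tau\partial_\tau L_U=\operatorname{Tr}F(D/\tau),\qquad F(z)=-\frac{(\alpha-\beta)^Nz}{(z-\alpha)(z-\beta)^N}.$$
Expand in partial fractions:
$$F(z)=\frac{-\alpha}{z-\alpha}+\sum_{k=1}^Nb_k\frac{(-\beta)^k}{(z-\beta)^k}.$$
Since $F(0)=0$, we have $\sum b_k=-1$.

For $f$ holomorphic near $\alpha\tau$ and $\beta\tau$, put
$$\Lambda_\tau(f)=-\alpha\tau f(\alpha\tau)+\sum_{k=1}^Nb_k(-\beta\tau)^k\frac{f^{(k-1)}(\beta\tau)}{(k-1)!}.$$
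Then $F(D/\tau)=\Lambda_\tau(R)$. Also, $\Lambda_\tau(f)$ is the sum of the residues of $F(z/\tau)f(z)$ at these two points. Since $F(z)=O(z^{-N})$, the functional $\Lambda_\tau$ annihilates polynomials of degree at most $N-2$.

Fix $\lambda_0$ in the resolvent set and define
$$H(\lambda)=\operatorname{Tr}\Big[R(\lambda)-\sum_{k=0}^{N-2}(\lambda-\lambda_0)^kR(\lambda_0)^{k+1}\Big].$$
The bracket equals $(\lambda-\lambda_0)^{N-1}R(\lambda)R(\lambda_0)^{N-1}$, which is holomorphic in trace norm. Hence
$$\operatorname{Tr}F(D/\tau)=\Lambda_\tau(H),\qquad H^{(N-1)}=(N-1)!\operatorname{Tr}R^N.$$

We claim that for $\omega\in\{\alpha,\beta\}$ and $1\le k\le N$,
$$(-\omega\tau)^k\frac{H^{(k-1)}(\omega\tau)}{(k-1)!}\in\mathcal P+C_\omega(D)+O(\tau^{-\varepsilon}).$$
For $k=N$ this is (4). To pass from $k\ge2$ to $k-1$, integrate $H^{(k-1)}$ along the ray, integrating the error term from infinity. The primitive of $(k-1)(-\lambda)^{-k}$ is $(-\lambda)^{1-k}$, so $C_\omega(D)$ is preserved. The constant of integration contributes a multiple of $\tau^{k-1}\in\mathcal P$. This proves the claim.

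Consequently
$$\tau\partial_\tau L_U\in\mathcal P+C_\alpha(D)-C_\beta(D)+O(\tau^{-\varepsilon}).$$
Integration against $d\tau/\tau$ finishes the proof. ∎

**Proof of Theorem A.** Let $U$ be the family (1), and take $Q$ and $P$ from Proposition 4. The determinant of $Q$ is the same on $M$ and on $\hat M$. Applying Lemma 5 on each manifold shows that $L_U-L_{U_P}$ is a polynomial in $\tau^{1/m}$ plus $o(1)$. Comparing the coefficients of $\log\tau$ in Lemma 6 gives
$$C_\alpha(D)-C_\beta(D)=C_i(P)-C_{-i}(P).$$
On a closed manifold, the zeta value at $0$ of a classical elliptic operator of positive order does not depend on the cut [APS, Gi, Wo]. So the right side is zero, and $\zeta_\alpha(0)=\zeta_\beta(0)$. The left side is a nonzero constant multiple of the residue of the sectorial projection [GG; Ga, §1].

Now let $D$ be self-adjoint elliptic, and put $\zeta_\pm(s)=\sum_{\pm\lambda>0}|\lambda|^{-s}$. With branches that are real on the positive axis, $\zeta_{\pm i}=\zeta_++e^{\pm i\pi s}\zeta_-$. Therefore
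$$\zeta_-(s)=\frac{\zeta_i(s)-\zeta_{-i}(s)}{2i\sin\pi s}$$
is regular at $0$. So are $\zeta_+$ and $\eta=\zeta_+-\zeta_-$. ∎

## 6. Proof of Theorem B

The analytical index is the class of the Cayley transform $(D-i)(D+i)^{-1}$ in $K_1(\mathcal K_X)=K^1(X)$, as in [Pr]. Here $\mathcal K_X$ is the algebra of continuous families of compact operators on the fibrewise $L^2$ spaces.

We use the closed families index theorem in the following form.

**(AS)** *Let $Z'\to X$ have closed fibres. Let $v$ be invertible, with $v-1$ smooth and compactly supported in $T^*(Z'/X)$. For large $\mu$, the class of $1+\operatorname{Op}_\mu(v-1)$ in $K^1(X)$ is $\operatorname{t\text{-}ind}[v]$.*

Indeed, $\operatorname{Op}_\mu$ is the asymptotic morphism of the fibrewise tangent groupoid. On $K^0$ it induces the analytical index [Co, II.5; MP], which equals the topological index [AS]. Both maps commute with suspension, so the odd case follows by replacing $X$ with $X\times S^1$.

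By (F2) and (F4), equivalent families $U\sim U'$ over $X$ are stably homotopic through invertible families, for each fixed large $\mu$. So they have the same class in $K^1(X)$.

(i) Since $D$ is self-adjoint, $U_D(\mu)$ is unitary for all $\mu>0$. It is norm-continuous in $(x,\mu)$ by (F4) and the resolvent identity. Thus it represents $\operatorname{ind}D$ for every $\mu$.

By Proposition 4, $U_D\sim Q=1+\operatorname{Op}_\mu(v-1)$ with $[v]=[D]$. Extend $Q$ by the identity to the fibrewise double and apply (AS). The topological index commutes with open inclusions, so $\operatorname{ind}D=\operatorname{t\text{-}ind}[D]$.

(ii) The difference of the indices is represented by $U_{D'}^{-1}U_D$. By Lemma 3, its symbol is $(1,w)$, where $w=V'^{-1}V$ on $\mathcal N_+$ and $w=1$ on $\mathcal N_+^\perp$. In particular, $V'^{-1}V$ tends to $1$ at infinity, and $[w]=[\mathcal N_+,V'^{-1}V]$ under Morita equivalence.

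Approximate $w-1$ closely by the symbol of a family (6). Then $[1+g]=[w]$, and a straight segment gives
$$U_{D'}^{-1}U_D\sim1+I_\mu\operatorname{Op}_\mu(g)I_\mu^*.$$
The right side is isomorphic to the direct sum of $1+\operatorname{Op}_\mu(g)$ and an identity. Apply (AS) to the family of boundaries. ∎

**Example.** Let $M$ be a compact surface, and let $\gamma:M\to U(1)$ have degree $k_C$ on each oriented boundary circle $C$. Consider the Laplacians of the connections $\nabla=\mathrm d+x\gamma^{-1}\mathrm d\gamma$, $0\le x\le1$, with the ends identified by $\gamma$. On $C$ impose
$$\nabla_tu-ic_C\nabla_yu=0,\qquad c_C\in\mathbb R\setminus\{\pm1\}.$$
In the bases of exponential solutions, $J_\pm=c_C\xi'-(\xi'^2\mp i)^{1/2}$. The Dirichlet condition has $J'_\pm=1$ and no spectral flow.

Since $J_+$ stays in the upper half-plane, $J_+/J_-$ has winding number $0$ for $|c_C|<1$ and $-\operatorname{sgn}c_C$ for $|c_C|>1$. Along the loop, the tangential spectrum on $C$ shifts by $k_C$ steps. Theorem B(ii) gives the spectral flow
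$$-\sum_{|c_C|>1}k_C\operatorname{sgn}c_C.$$
It is carried by the surface waves $e^{-c_C\xi't}$, whose energy is $(1-c_C^2)\xi'^2$. These are the analogues of the parabolic edge branches in [GT].

## 7. Proof of Theorem C

**Lemma 7.** *Let $D$ be self-adjoint elliptic, on $M$ or on a closed manifold. For $U=U_D$, the constant in Lemma 6 satisfies*
$$c\equiv\kappa_NC_i(D)-2\pi i\,\bar\eta(D)\pmod{2\pi i\mathbb Z},\qquad\kappa_N=\sum_{k=1}^{N-1}\frac{2^k}k.$$

*Proof.* For real $z\ne0$ put
$$\ell(z)=-2i\arctan\frac1z+\sum_{k=1}^{N-1}\frac1k\Big(\frac{2i}{z+i}\Big)^k.$$
The first term is a logarithm of $(z-i)/(z+i)$. The function $\ell$ is $O(|z|^{-N})$ at infinity and smooth up to $0$ from either side, with $\ell(0\pm)=\kappa_N\mp i\pi$. We may take
$$L_{U_D}=\nu_0\,\ell(0+)+L^\times,\qquad L^\times(\tau)=\sum_{\lambda\ne0}\ell(\lambda/\tau).$$
For $n/m<\operatorname{Re}s<N$,
$$\int_0^\infty L^\times(\tau)\tau^{-s-1}d\tau=\sum_\pm\zeta_\pm(s)\int_0^\infty\ell(\pm z)z^{s-1}dz.$$

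Continue both sides meromorphically and compare residues at $0$. We have $L^\times=O(\tau^N)$ as $\tau\to0$. So by Lemma 6, the residue on the left is the constant term of $L^\times$ at infinity. The functions $\zeta_\pm$ are regular at $0$ by §5, so the residue on the right is $\sum_\pm\zeta_\pm(0)\ell(0\pm)$. Finally, $C_i(D)=\zeta_+(0)+\zeta_-(0)+\nu_0$. ∎

**Proof of Theorem C.** Put $\varrho(D)=\bar\eta(D^{\mathcal L})-r\bar\eta(D)$. By (F4), the resolvent of $D^{\mathcal L}$ is a twist of the resolvent of $D$. Hence $U_{D^{\mathcal L}}$ is a twist of $U_D$. Lemma 1 and (4) also give $C_i(D^{\mathcal L})=rC_i(D)$. By Lemmas 6 and 7 and Theorem A, for suitable branches,
$$L_{U_{D^{\mathcal L}}}-rL_{U_D}\in\mathcal P-2\pi i\,\varrho(D)+o(1).\tag{8}$$

Apply Proposition 4 to $U_D$ to obtain $Q$ and $P$. Choose a self-adjoint twist of $P$, for instance the real part of any twist. Then (8) also holds for $P$. Choose a twist of $Q$ that differs from the identity by a kernel compactly supported in $M^\circ\times M^\circ$. It serves on both $M$ and $\hat M$.

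Applying the second part of Lemma 5 on each manifold gives $\varrho(D)\equiv\varrho(P)\pmod{\mathbb Z}$. The closed flat-bundle theorem [APS, Theorem 5.3] states that $\varrho(P)\equiv\operatorname{Ind}_{\mathcal L}[P]$. Since $[P]$ is the image of $[D]$ under the open inclusion $T^*M^\circ\subset T^*\hat M$, this equals $\operatorname{Ind}_{\mathcal L}[D]$. ∎

## 8. Classical self-adjoint problems satisfy the hypothesis

Differential boundary conditions have the form $B_j=\sum_{k\le j}S_{jk}D_t^k|_Y$, with $S_{jk}$ of order at most $j-k$. They are *normal* if each bundle map $S_{jj}$ is surjective. For $m=1$, these are exactly the conditions given by a subbundle of $E|_Y$. Parameter-ellipticity implies normality [G1, §1.5].

**Lemma 8.** *Let $A$ be an elliptic differential operator with normal differential Shapiro–Lopatinskii conditions, and suppose $D=D^*$. Then every non-real ray is an Agmon ray, and every $d(y,\xi')$ is self-adjoint.*

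*Proof.* The symbol $a$ is Hermitian and elliptic, which gives the interior condition.

Fix a boundary point $y=0$ and any $\xi'$, possibly zero. Let $v$ be a Schwartz function on $[0,\infty)$ with $b(0,\xi')v=0$. Choose $\chi\in C_c^\infty(\mathbb R^{n-1})$ of $L^2$ norm one, and a collar cutoff $\psi$ equal to $1$ near $0$. Put
$$u_h=h^{-(n+1)/4}\chi(y/\sqrt h)\,e^{iy\cdot\xi'/h}\,\psi(t)\,v(t/h).$$
Since the principal term cancels, $h^jB_ju_h$ and all its $(hD_y)$-derivatives are $O(1)$ in $L^2(Y)$. By normality, the triangular system
$$\sum_{k\le j}h^{j-k}S_{jk}w_k=h^jB_ju_h$$
has a solution with the same bounds. Set $r_h=\psi(t/h)\sum_k(it/h)^kw_k/k!$. Then $u_h-r_h\in\operatorname{dom}D$, and
$$\|r_h\|+\|h^mAr_h\|=O(h^{1/2}).$$
As $h\to0$, the real numbers $\langle h^mD(u_h-r_h),u_h-r_h\rangle$ converge to a positive multiple of $\langle a(0,\xi',D_t)v,v\rangle$. So this number is real.

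It follows that for non-real $\lambda$, the map $b$ is injective on the decaying solutions of $av=\lambda v$. Restrict $\lambda$ to a closed non-real ray. The set of pairs $(\xi',\lambda)\neq0$ is connected, and on it $\det(a-\lambda)$ has no real root $\xi_n$. So the space of decaying solutions has constant dimension there. At $\lambda=0$ the map $b$ is bijective, by the Shapiro–Lopatinskii condition. It is therefore bijective throughout, which is Agmon's condition.

In particular, $d\pm i$ are bijective. Their inverses preserve Schwartz functions, so the Schwartz functions in $\operatorname{dom}d$ form a core. We showed that $d$ is symmetric on this core. Hence $d$ is self-adjoint. ∎
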